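\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Non-convexity of crystals on a table}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A liquid drop resting on a table under gravity is convex, and Baer (Arch. Ration. Mech. Anal. 215 (2015)) extended this to crystals whose surface tension admits a symmetrization. We prove that in $\bbR^{n+1}$, $n\geq 3$, convexity fails for an open and dense set of surface tensions: for a suitable volume, energy minimizers exist and none of them is convex. This holds for every adhesion coefficient in the partial wetting range. The examples include crystalline norms, and smooth elliptic norms arbitrarily close to the Euclidean one. We also prove a full rank theorem, which shows that a convex equilibrium can degenerate only on the contact line, only if its Gauss image is not convex, and only if $n\geq 3$.
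\end{abstract}

\maketitle

\section{Introduction}

The sessile drop problem asks for the shape of a given amount of liquid, or of crystalline material, that rests on a horizontal table under gravity. Let $e$ be the last standard basis vector of $\bbR^{n+1}$, let $z=\ip{\cdot}{e}$ be the height, and call $\{z=0\}$ the \emph{table}. A \emph{surface tension} $\Phi$ is the support function of a convex body $W_\Phi$, the Wulff shape, with the origin in its interior. We call $\Phi$ \emph{crystalline} if $W_\Phi$ is a polytope. We call it \emph{elliptic} if it is smooth away from the origin and $D^2\Phi(\nu)>0$ on $\nu^\perp$. Surface tensions carry the topology of uniform convergence on $\bbS^n$.

For an adhesion coefficient $\sigma$ in the partial wetting range
\begin{equation}\label{range}
-\Phi(-e)<\sigma<\Phi(e),
\end{equation}
the energy of a set of finite perimeter $E\subset\{z\geq0\}$ with outer normal $\nu$ is
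\begin{equation}\label{energy}
\int_{\partial^*E\cap\{z>0\}}\Phi(\nu)\,d\cH^n-\sigma\,\cH^n(\partial^*E\cap\{z=0\})+\int_E z .
\end{equation}
A \emph{minimizer} is a set of least energy among all such sets of the same volume. Sets that differ by a null set are identified. Without the last term, the minimizers are dilates and horizontal translates of the convex body $(W_\Phi-\sigma e)\cap\{z\geq 0\}$, known as the Winterbottom shape \cite{Win67}.

For $\Phi=|\cdot|$ we have $\sigma=\cos\theta$, where $\theta$ is the contact angle. In this case minimizers are rotationally symmetric and convex; see \cite{GT77,Wen80,Fin86}. The anisotropic problem was studied by Avron, Taylor and Zia \cite{ATZ83}, who determined the shapes for $n=1$. In arbitrary dimension, Baer \cite{Bae15} proved existence and convexity of minimizers for a class of surface tensions that depend on the horizontal variables only through a fixed gauge. For general elliptic $\Phi$, regularity along the contact line was studied by De Philippis and Maggi \cite{DM15}.

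The convexity question is the capillary form of a problem attributed to Almgren, who asked whether equilibrium crystals in a convex potential are convex. For that problem we refer to McCann \cite{McC98} in the plane, to \cite{DG22,LM26} for liquid drops, and to Figalli--Maggi \cite{FM11} and Figalli--Zhang \cite{FZ22} for small volumes with elliptic and crystalline $\Phi$, respectively. For $n\geq2$ and general $\Phi$, we know of no answer in the literature to the following question.

\begin{question}[Crystal on a table]
Are the minimizers of \eqref{energy} convex?
\end{question}

We show that the answer is negative for every $n\geq 3$, and that counterexamples can be found near any given surface tension.

\begin{thm}\label{main}
Let $n\geq3$, let $\Phi_0$ and $\sigma$ satisfy \eqref{range}, and let $\cN$ be a neighborhood of $\Phi_0$. For every sufficiently small $m>0$ there is a non-empty open set $\cU_m\subset\cN$ such that for all $\Phi\in\cU_m$:
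\begin{enumerate}
\item the energy \eqref{energy} has a minimizer of volume $m$,
\item no minimizer of volume $m$ is convex.
\end{enumerate}
Moreover, if $\Phi_0$ is even and $\sigma>0$, then $\cU_m$ can be chosen to contain even surface tensions.
\end{thm}

Being open, $\cU_m$ contains both elliptic and crystalline surface tensions. In particular, for every acute contact angle there are elliptic norms, arbitrarily close to the Euclidean norm, whose minimizers of some volume are not convex. Applying Theorem \ref{main} with $m<1/k$, $k\in\mathbb N$, together with Baire's theorem gives the following.

\begin{cor}
Let $n\geq 3$ and $\sigma\in\bbR$. Among the surface tensions satisfying \eqref{range}, those having a non-convex minimizer contain an open and dense set. For a residual set of them, there are non-convex minimizers of arbitrarily small volume.
\end{cor}

Our second theorem identifies the only way in which convexity can be lost under a continuous deformation. Let $\Phi$ be elliptic. By a \emph{convex equilibrium} we mean a convex body $K\subset\{z\geq0\}$ whose base $K\cap\{z=0\}$ has positive area, and whose free surface $\Sigma=\overline{\partial K\cap\{z>0\}}$ is smooth up to the boundary and satisfies
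\begin{equation}\label{EL}
\tr\big(D^2\Phi(\nu)\,d\nu\big)=\lambda-z\ \text{ on }\Sigma,\qquad \ip{D\Phi(\nu)}{e}=\sigma\ \text{ on }\partial\Sigma
\end{equation}
for a constant $\lambda$. The Gauss image of the free surface of the Winterbottom shape is
\[
\cC=\{\nu\in\bbS^n:\ip{D\Phi(\nu)}{e}\geq\sigma\}.
\]

\begin{thm}[Full rank theorem]\label{frt}
Let $n\geq2$, let $\Phi$ be elliptic, and assume \eqref{range}. The second fundamental form of a convex equilibrium is positive definite in the interior of $\Sigma$ and on $T\partial\Sigma$. It is positive definite on all of $\Sigma$ if $\cC$ is geodesically convex, or if $n=2$.
\end{thm}

The starting point is the work of Hu, Ivaki and Scheuer \cite{HIS25} on the capillary Christoffel-Minkowski problem. They regard a convex capillary hypersurface as a solution of a Robin problem on a fixed cap; see also \cite{MWW25}, and \cite{DGLL26} for the anisotropic setting. To preserve convexity, they combine the viscosity approach \cite{BIS23} to the constant rank theorems of \cite{CF85,KL87} with a Hopf barrier and a Codazzi identity on the boundary. We prove Theorem \ref{frt} by this scheme, adding for $n=2$ an auxiliary function in the spirit of Payne and Philippin \cite{PP79}. The factor $\cot\theta$ in their boundary identity becomes the second fundamental form of $\partial\cC$, which has no sign in general.

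To prove Theorem \ref{main}, we turn the fixed cap into an obstruction. For elliptic $\Phi$, a direction outside $\cC$ must support a convex minimizer at a point of the table (Lemma \ref{gauss}). We then find polyhedral Winterbottom shapes in which gravity lifts a vertex off the table, and approximate them by smooth ones. The motion of the vertex is governed by a linear problem whose kernel is given, as in \cite{HIS25}, by the Aleksandrov-Fenchel inequality. Its sign comes from a simple observation: a thin facet lying along an edge of the base nearly keeps its area, so if the edge grows, the cross-section of the facet shrinks. For $n\geq3$ this cross-section has edges of its own on the table. The rigidity theorem of \cite{FZ22} transfers the computation to global minimizers.

We do not decide here whether all minimizers are convex for $n=2$. Our examples rely on the adhesion term, so they do not answer Almgren's question in free space.

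\section{Sessile crystals in the halfspace}

We call a convex body $W$ \emph{admissible} if its interior meets the table. We write $\ell$ for its support function and put $W^+=W\cap\{z\geq0\}$. For $g>0$ define
\[
\cF_{W,g}(E)=\int_{\partial^*E\cap\{z>0\}}\ell(\nu)\,d\cH^n+g\,G(E),\qquad G(E)=\int_Ez .
\]
By the divergence theorem,
\[
\int_{\partial^*E\cap\{z>0\}}\nu\,d\cH^n=\cH^n(\partial^*E\cap\{z=0\})\,e.
\]
Hence $\cF_{W,g}$ is unchanged by horizontal translations of $W$. Moreover, \eqref{energy} equals $\cF_{W,1}$ for $W=W_\Phi-\sigma e$, and \eqref{range} says that this $W$ is admissible. Since
\begin{equation}\label{scaling}
\cF_{W,1}(\sqrt g\,E)=g^{n/2}\cF_{W,g}(E),
\end{equation}
we may fix the volume and let $g$ be small.

For a convex body $P$ with support function $h_P$, let
\[
\cA_P(E)=\int_{\partial^*E}h_P(\nu)\,d\cH^n .
\]
This is invariant under translations of $E$ and of $P$. If $P=W^+$, then $h_P\leq\ell$ and $h_P(-e)=0$. Therefore
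\begin{equation}\label{relax}
\cF_{W,g}(E)\geq\cA_P(E)+g\,G(E).
\end{equation}
Equality holds if almost every normal of $E$ above the table is also a normal of $P$ at a point above the table, and in particular for $E=P$.

We use two stability results for the Wulff inequality.

\begin{thm}\label{stab}
Let $P$ be a convex body and let $E$ be a set of finite perimeter with $|E|=|P|$.
\begin{enumerate}
\item \cite{FMP10} There is $y\in\bbR^{n+1}$ such that
\[
\cA_P(E)-\cA_P(P)\geq c\,|E\Delta(P+y)|^2,
\]
where $c=c(P)>0$.
\item \cite{FZ22} If $P$ is a polytope, there are $\eta,\gamma>0$, depending only on $P$, with the following property. If $|E\Delta P|\leq\eta$, then there is a convex polytope $K$, obtained from $P$ by parallel displacement of its facet hyperplanes, such that $|K|=|P|$ and
\[
\cA_P(E)-\cA_P(K)\geq\gamma\,|E\Delta K|.
\]
\end{enumerate}
\end{thm}

\begin{lemma}\label{exist}
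Let $W$ be admissible. There are $g_0>0$ and a neighborhood of $W$ such that, for all $W'$ in this neighborhood and $0<g<g_0$, the functional $\cF_{W',g}$ has a minimizer of volume $|W^+|$.
\end{lemma}

\begin{proof}
We use the standard truncation argument. Put $P=W^+$ and $\cF=\cF_{W',g}$. After a horizontal translation we have $0\in\operatorname{int}W$. Then the ratio of the support functions of $W'$ and $W$ is uniformly close to one. Suppose $|E|=|P|$ and $\cF(E)\leq\cF(P)$. By \eqref{relax}, $\cA_P(E)-\cA_P(P)$ is small, and hence so is $|E\Delta(P+y)|$ for some $y$. Fix $R$ with $P\subset B_R$ and put $\mu(r)=|E\setminus B_r(y)|$, so that $\mu(R)$ is small.

For $r>R$, let $E_r$ be the set $E\cap B_r(y)$ dilated about a point of the table to have volume $|P|$. The dilation costs at most $C\mu(r)$. Applying the isoperimetric inequality in the halfspace to $E\setminus B_r(y)$, we get for almost every $r$
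\[
\cF(E_r)\leq\cF(E)-c\,\mu(r)^{\frac n{n+1}}+C|\mu'(r)|+C\mu(r).
\]
If $\cF(E_r)>\cF(E)$ for all $r\in(R,R+1)$, then $-\mu'\geq c'\mu^{n/(n+1)}$ almost everywhere in this interval. As $\mu(R)$ is small, this forces $\mu(R+1)=0$. In either case, $E$ can be replaced by a set of uniformly bounded diameter without increasing $\cF$. The term $gG$ bounds its distance from the table. After horizontal translations, the claim follows from compactness in $BV$ and lower semicontinuity.
\end{proof}

\begin{lemma}\label{compact}
Fix $g,m>0$ and let $W_j\to W$ be admissible bodies. Suppose $K_j$ is a convex minimizer of $\cF_{W_j,g}$ of volume $m$. After horizontal translations, a subsequence converges in the Hausdorff distance to a convex minimizer $K$ of $\cF_{W,g}$, and the areas of the bases converge.
\end{lemma}

\begin{proof}
The surface areas of the $K_j$ and the numbers $G(K_j)$ are bounded. Convex bodies of given volume and bounded surface area have bounded diameter. So we may assume $K_j\to K$, where $|K|=m$. We have
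\[
\cF_{W_j,g}(K_j)=\cA_{W_j}(K_j)+gG(K_j)-\ell_j(-e)\,\cH^n(K_j\cap\{z=0\}).
\]
The first term is a multiple of a mixed volume, so the first two terms converge. The area of the base is upper semicontinuous, and $\ell_j(-e)\to\ell(-e)>0$. Thus, for any competitor $E$,
\[
\cF_{W,g}(K)\leq\liminf\cF_{W_j,g}(K_j)\leq\limsup\cF_{W_j,g}(K_j)\leq\cF_{W,g}(E).
\]
Hence $K$ is a minimizer. The choice $E=K$ gives the convergence of the base areas.
\end{proof}

We call $W$ elliptic if $\ell$ is smooth away from the origin and $D^2\ell(\nu)>0$ on $\nu^\perp$. In this case we put
\[
\zeta(\nu)=\ip{D\ell(\nu)}{e}.
\]
This is the height of the point of $\partial W$ with outer normal $\nu$. Thus $\cC=\{\zeta\geq0\}$ and $\zeta(-e)<0<\zeta(e)$. In the next lemma we need Young's law at every point of the contact line, not only almost everywhere, so we give a direct argument.

\begin{lemma}\label{gauss}
Let $n\geq2$ and let $W$ be admissible and elliptic. Let $K$ be a convex minimizer of $\cF_{W,g}$ whose base has positive area. If $\xi\neq0$ and $\zeta(\xi)<0$, then $\ip{\cdot}{\xi}$ attains its maximum over $K$ at a point of the table.
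\end{lemma}

\begin{proof}
Put $\Sigma^\circ=\partial K\cap\{z>0\}$ and $K_\tau=K\cap\{z=\tau\}$. There is a constant $\lambda$ such that $\cF_{W,g}-\lambda|\cdot|$ is stationary at $K$ under all smooth flows preserving the table. Locally, $\Sigma^\circ$ is the graph of a Lipschitz weak solution of a smooth elliptic equation in divergence form. Hence $\Sigma^\circ$ is smooth and $\tr(D^2\ell(\nu)\,d\nu)=\lambda-gz$. Since $d\nu\geq0$, it follows that $|d\nu|\leq C$ on $\Sigma^\circ$.

Radial projection from an interior point of $K$ is bi-Lipschitz on $\partial K$. It maps $\Sigma^\circ$ onto the complement of a spherically convex body, which is a connected Lipschitz domain. So the intrinsic and extrinsic distances on $\Sigma^\circ$ are comparable, and $\nu$ extends continuously to the relative boundary $\partial K_0$.

Let $Y$ be a smooth horizontal vector field. For small $\tau>0$, let $\omega$ be the horizontal outer unit normal of $\partial K_\tau$, and let $\mu$ be the outer conormal of $\Sigma^\circ\cap\{z\geq\tau\}$. The boundary integrand in the first variation of $\int\ell(\nu)$ over this hypersurface is
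\[
\ell(\nu)\ip Y\mu-\ip{D\ell(\nu)}{\mu}\ip Y\nu=\zeta(\nu)\ip Y\omega .
\]
As $\tau\to0$ we have $K_\tau\to K_0$, so the measures $\omega\,\cH^{n-1}|_{\partial K_\tau}$ converge weakly. Stationarity therefore gives
\[
\int_{\partial K_0}\zeta(\nu)\ip Y\omega\,d\cH^{n-1}=0 .
\]
Since $Y$ is arbitrary and $\nu$ is continuous, $\zeta(\nu)=0$ everywhere on $\partial K_0$.

If $\xi$ is vertical, it points downwards and the claim is clear. Otherwise we may assume $\xi=\omega-re$ with a horizontal unit vector $\omega$. Choose $p_\tau\in\partial K_\tau$ with horizontal normal $\omega$, and let $p\in\partial K_0$ be a limit point as $\tau\to0$. Then $\nu(p)$ is an outer normal of $K$ at $p$. It is not vertical, because $\zeta(\nu(p))=0$. Hence it is a positive multiple of $\omega-r_0e$ for some $r_0$. By the convexity of $\ell$, the function $r\mapsto\zeta(\omega-re)$ is non-increasing, so $r>r_0$. Therefore
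\[
\xi=(\omega-r_0e)+(r-r_0)(-e)
\]
belongs to the normal cone of $K$ at $p$.
\end{proof}

\section{A full rank theorem}

\begin{proof}[Proof of Theorem \ref{frt}]
We regard $A=d\nu\geq0$ and $a=D^2\ell(\nu)>0$ as symmetric endomorphisms of $T\Sigma$, and put $f=\lambda-z$. Then \eqref{EL} reads $\tr(aA)=f$ on $\Sigma$ and $\zeta(\nu)=0$ on $\partial\Sigma$. In particular, $\Sigma$ meets the table transversally. We write $\nabla$ and $\bar\nabla$ for the connections of $\Sigma$ and $\bbS^n$.

\emph{Step 1}: Write $\Sigma$ locally as the graph of a function $u$ over a tangent plane, with $D^2u\geq0$. Then $a^{ij}(Du)u_{ij}$ is an affine function of $(x,u)$, where $a^{ij}$ is smooth and positive definite. Let $\lambda_1$ be the smallest eigenvalue of $D^2u$. Suppose a smooth function $\varphi$ touches $\lambda_1$ from below at an interior point, and rotate the coordinates so that $u_{k1}=\lambda_1\delta_{k1}$ there. Then $\varphi$ also touches $u_{11}$ from below. Differentiating the equation twice in the direction $x_1$, we find
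\[
a^{ij}\varphi_{ij}\leq a^{ij}u_{11ij}\leq C(\lambda_1+|Du_{11}|)=C(\lambda_1+|D\varphi|),
\]
where $C$ is bounded up to the boundary.

Let $B=B_R(x_0)$ be a ball in the chart on which $\lambda_1>0$. For large $\alpha$, the function $\psi=e^{-\alpha|x-x_0|^2}-e^{-\alpha R^2}$ satisfies $a^{ij}\psi_{ij}>C(\psi+|D\psi|)$ on $B\setminus B_{R/2}(x_0)$. By comparison, $\lambda_1\geq\varepsilon\psi$ on this annulus for some $\varepsilon>0$. If $X$ is a unit null vector of $D^2u$ at $p\in\partial B$, then $u_{XX}\geq\varepsilon\psi$ with equality at $p$. Thus
\begin{equation}\label{hopf}
\partial_\eta u_{XX}(p)>0\quad\text{for every $\eta$ pointing into $B$.}
\end{equation}
This is impossible at an interior point of $\Sigma$, where $u_{XX}$ would have a minimum. On the other hand, $A>0$ at a maximum point of $z+\varepsilon|\cdot|^2$, which lies above the table for small $\varepsilon>0$. By connectedness, $A>0$ in the interior of $\Sigma$.

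\emph{Step 2}: Let $p\in\partial\Sigma$ and $\beta=\bar\nabla\zeta(\nu)=a\,e^\top$. Since $\ip\beta e>0$, the vector $\beta$ points into $\Sigma$. By \eqref{hopf}, every null vector $X\neq0$ of $A$ at $p$ satisfies
\begin{equation}\label{hopf2}
\ip{(\nabla_\beta A)X}{X}>0 .
\end{equation}
Both $\zeta\circ\nu$ and $z$ vanish on $\partial\Sigma$. Hence at $p$ we have
\[
A\beta=\nabla(\zeta\circ\nu)=\kappa\, e^\top
\]
for some $\kappa\geq0$. In particular, $\ip{A\beta}{X}=0$ for $X\in T_p\partial\Sigma$. The function $\zeta\circ\nu-\kappa z$ vanishes on $\partial\Sigma$ and has a critical point at $p$, so its Hessian vanishes on $T_p\partial\Sigma$. By the Codazzi equation, this means
\begin{equation}\label{identity}
\ip{(\nabla_\beta A)X}{X}=-\bar\nabla^2\zeta(AX,AX)-\kappa\ip\nu e\ip{AX}{X},\quad X\in T_p\partial\Sigma .
\end{equation}
Comparing with \eqref{hopf2}, we see that $A>0$ on $T_p\partial\Sigma$. It remains to prove $\kappa>0$ under either of the two additional assumptions.

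\emph{Step 3}: Suppose $\cC$ is convex and $\kappa=0$, so that $A\beta=0$. There is a basis $\{X_i\}$ of $T_p\partial\Sigma$ with
\[
a=\frac{\beta\otimes\beta}{\ip\beta e}+\sum_iX_i\otimes X_i .
\]
We differentiate $\tr(aA)=f$ along $\beta$. The derivative of $a$ vanishes because $A\beta=0$. Using \eqref{identity}, we obtain
\[
\frac{\ip{(\nabla_\beta A)\beta}{\beta}}{\ip\beta e}=-\ip\beta e+\sum_i\bar\nabla^2\zeta(AX_i,AX_i).
\]
The vectors $AX_i$ are orthogonal to $\beta$, hence tangent to $\partial\cC$. By the convexity of $\cC=\{\zeta\geq0\}$, the sum is non-positive. This contradicts \eqref{hopf2}.

\emph{Step 4}: Suppose $n=2$, and let $z_1=\max_\Sigma z$. For $0\leq z<z_1$, let $s(\omega,z)$ be the support function of the section at height $z$, where $\omega$ is now an angle. By Steps 1 and 2, $s$ is smooth and
\[
b:=s_{\omega\omega}+s>0,\qquad k:=-s_{zz}\geq0 .
\]
We have $\nu\,d\cH^2=(\cos\omega,\sin\omega,-s_z)\,b\,d\omega\,dz$. Put $F=\ell(\cos\omega,\sin\omega,-s_z)$ and write $\zeta$ for $\zeta\circ\nu$. The equation $\tr(aA)=f$ is the Euler-Lagrange equation of $\iint(F-\frac12fs)\,b\,d\omega\,dz$, that is,
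\[
F_{\omega\omega}+F+(\zeta b)_z=fb .
\]
We differentiate in $z$ and use $F_z=\zeta k$ and $b_{zz}=-k_{\omega\omega}-k$. This yields
\[
\mathcal L\zeta:=k\zeta_{\omega\omega}+2k_\omega\zeta_\omega+b\zeta_{zz}+2b_z\zeta_z=fb_z-b .
\]
For $0<\rho<\frac12$, the function $\Psi=\zeta-\rho\int_0^zf$ therefore satisfies
\[
\mathcal L\Psi=(1-2\rho)fb_z-(1-\rho)b .
\]
Since $A>0$ at the top point, near $z_1$ we have $b=r\,\tilde b(\omega,r)$, where $r=\sqrt{z_1-z}$ and $\tilde b$ is smooth and positive up to $r=0$. Hence $b_z<0$ near $z_1$, and $b_z\leq Cb$ on $[0,z_1)$. As $f\geq0$, we can fix $\rho$ so close to $\frac12$ that $\mathcal L\Psi<0$. Then $\Psi$ has no local minimum with $0<z<z_1$.

At the top point, $\nabla^2\Psi=\rho fA-AaA$, and thus $\tr(A^{-1}\nabla^2\Psi)=(2\rho-1)f<0$. So the minimum of $\Psi$ is attained on $\partial\Sigma$, where $\Psi=0$. It follows that $\kappa\geq\rho\lambda>0$.
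\end{proof}

\section{Polytopes under small gravity}

A polytope $Q\subset\{z\geq0\}$ \emph{rests on the table} if its base is a facet. Let $\nu_1,\ldots,\nu_N$ be the outer unit normals of the other facets. For $h\in\bbR^N$ put
\[
Q(h)=\{z\geq0\}\cap\bigcap_{i=1}^N\{\ip{\cdot}{\nu_i}\leq h_i\},\quad V(h)=|Q(h)|,\quad G(h)=G(Q(h)),
\]
and let $Q=Q(h^0)$. We only consider $h$ near $h^0$. Since $\partial_iV$ is the area of the $i$-th facet,
\begin{equation}\label{area}
\cA_Q(Q(h))=DV(h)\cdot h^0 .
\end{equation}

\begin{lemma}\label{polyhedral}
Let $W$ be admissible and suppose that $P=W^+$ is a polytope. For small $g>0$, every minimizer of $\cF_{W,g}$ of volume $|P|$ is a horizontal translate of some $P(h)$. Moreover, $h\to h^0$ uniformly over all minimizers as $g\to0$.
\end{lemma}

\begin{proof}
Let $E$ be a minimizer. Comparing with $P$ and using \eqref{relax}, we get $\cA_P(E)\leq\cA_P(P)+Cg$. By Theorem \ref{stab}, $|E\Delta(P+y)|\leq C\sqrt g$ for some $y$, and there is a polytope $K$ with facets parallel to those of $P$ such that $|K|=|P|$ and
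\[
\cA_P(K)+\gamma|E\Delta K|\leq\cA_P(E).
\]
Since $\cA_P(K)\geq\cA_P(P)$, we have $|E\Delta K|\leq Cg$. Thus $K-y\to P$ in measure, and by convexity also in the Hausdorff distance.

Put $\tau=-\min_Kz$, so that $K+\tau e$ rests on the table. The bottom facet of $K$ has area bounded below, and $K\cap\{z<0\}\subset K\setminus E$. Hence $\tau_+\leq C|K\setminus E|$, and
\[
G(K+\tau e)\leq G(E)+\tau_+|P|+\operatorname{diam}(K)\,|K\setminus E|\leq G(E)+C|E\Delta K| .
\]
Equality holds in \eqref{relax} for $K+\tau e$. Therefore
\[
\cF_{W,g}(K+\tau e)\leq\cF_{W,g}(E)-(\gamma-Cg)|E\Delta K| .
\]
For small $g$ we conclude that $E=K$ and $\tau\leq0$. If $\tau<0$, then $K+\tau e$ has smaller energy than $E$. Hence $\tau=0$.
\end{proof}

Now let $Q$ be simple. Then all $Q(h)$ have the same normal fan, and $V$ and $G$ are homogeneous polynomials of degrees $n+1$ and $n+2$. The length $L(h)$ of any given edge is a linear function of $h$. All these functions are invariant under the space of horizontal translations
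\[
\cT=\{(\ip y{\nu_i})_{i=1}^N:\ y\perp e\}.
\]

\begin{lemma}\label{kernel}
Let $Q$ be a simple polytope resting on the table. For $h$ near $h^0$, the equation
\begin{equation}\label{linear}
D^2V(h)\,\phi=DG(h)
\end{equation}
has a unique solution $\phi(h)\in\bbR^N/\cT$, which depends continuously on $h$.
\end{lemma}

\begin{proof}
Suppose $D^2V(h)\phi=0$. Then the areas of all facets other than the base are stationary in the direction $\phi$. The facet normals weighted by the areas sum to zero, so the area of the base is stationary too. For a simple polytope, the kernel of the Hessian of the volume with respect to all support numbers consists of the translations. This follows from the equality case of the Aleksandrov-Fenchel inequality for strongly isomorphic polytopes \cite[Sec. 7.3]{Sch14}. The base does not move, so $\phi\in\cT$. Thus the symmetric matrix $D^2V(h)$ has kernel $\cT$. Since $DG(h)\perp\cT$, the claim follows.
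\end{proof}

\begin{defn}
The \emph{strain} of an edge of $Q$ with length function $L$ is the number $L(\phi(h^0))/L(h^0)$. An edge lying on the table is called a \emph{base edge}.
\end{defn}

A base edge lies in the base and in exactly $n-1$ other facets. We number these first and write
\[
x_i=h_i-\ip{\cdot}{\nu_i},\qquad i=1,\ldots,n-1 .
\]
If $Q=W^+$ and $h=h^0$, these affine functions are non-negative on all of $W$. The next lemma is the only place where we need $n\geq3$.

\begin{lemma}\label{chamfer}
Let $n\geq3$. Every admissible body is a limit of admissible polytopes $W'$ such that $W'^+$ is simple and has a base edge of non-positive strain.
\end{lemma}

\begin{proof}
It suffices to approximate a simple admissible polytope $W$ with no vertex on the table. Then $Q=W^+$ is simple. Choose a base edge $I$, with length function $L$ and strain $\alpha$. If $\alpha\leq0$ we are done, so assume $\alpha>0$. For $\delta,t>0$ define
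\[
Q(h,t)=Q(h)\cap\{x_1+\cdots+x_{n-1}+\delta z\geq t\}.
\]
Let $W'$ be the intersection of $W$ with the same halfspace, taken at $h=h^0$. Then $W'\to W$ as $\delta,t\to0$. We fix a small $\delta$. For small $t$, the polytope $W'^+=Q(h^0,t)$ arises from $Q$ by truncating the edge $I$, and hence it is simple. The pair $(h,t)$ is a system of linear coordinates for its support numbers.

The part removed from $Q(h)$ is fibered over the $n$-simplex
\[
\{x_i\geq0,\ z\geq0,\ x_1+\cdots+x_{n-1}+\delta z\leq t\}
\]
by segments parallel to $I$. Their length is $L(h)$ plus a fixed linear function of $(x,z)$. Consequently,
\begin{align*}
V(h,t)&=V(h)-c_1L(h)t^n-c_2t^{n+1},\\
G(h,t)&=G(h)-c_3L(h)t^{n+1}-c_4t^{n+2},
\end{align*}
with constants $c_i$ and $c_1>0$. Equation \eqref{linear} is invariant under linear changes of coordinates. Write its solution at $(h^0,t)$ as $(\phi,t\vartheta)$. After dividing the last row by $-nc_1t^{n-1}$, the system reads
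\begin{align*}
D^2V(h^0)\phi-nc_1t^n\vartheta\,DL&=DG(h^0)+O(t^{n+1}),\\
L(\phi)+\big((n-1)L(h^0)+O(t)\big)\vartheta&=O(t).
\end{align*}
At $t=0$ it is uniquely solvable modulo $\cT$, by Lemma \ref{kernel}. Hence
\[
\vartheta\to-\frac{\alpha}{n-1}<0\quad\text{as }t\to0 .
\]
Each end of the new facet is an $(n-1)$-simplex whose edge lengths are fixed multiples of $t$. These edges have strain $\vartheta$. The simplex has $n-1\geq2$ vertices on the table, so one of its edges is a base edge.
\end{proof}

\begin{prop}\label{lift}
Let $n\geq3$. Every admissible body is a limit of admissible polytopes $W'$ for which $P=W'^+$ has the following property. There is a vector $\xi\neq0$ such that for every admissible $W$ with $W^+=P$:
\begin{enumerate}
\item $\ip\cdot\xi$ has a unique maximum point in $W$, and it lies on the table;
\item for all small $g>0$, every minimizer of $\cF_{W,g}$ of volume $|P|$ is a polytope resting on the table, in which $\ip\cdot\xi$ has a unique maximum point, and this point lies above the table.
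\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1}: We construct $P$. By Lemma \ref{chamfer}, we may start from an admissible polytope $W_1$ such that $Q=W_1^+$ is simple and has a base edge $[p,q]$ with
\begin{equation}\label{negative}
L(\phi(h^0))\leq0 .
\end{equation}
Put $L^0=L(h^0)$. Each of the vertices $p,q$ lies in exactly one facet that does not contain the edge. Let $v$ and $w$, respectively, be the affine functions that vanish on the corresponding facets of $Q(h)$, are non-negative on $Q(h)$, and have slope $\pm1$ along the edge. Then $v+w-L(h)$ is a fixed linear function of $(x,z)$. Define
\[
u=v+\Lambda z+\delta^{-1}(x_1+\cdots+x_{n-1})-t,\qquad P(h,t)=Q(h)\cap\{u\geq0\}.
\]
We choose first $\Lambda$ large and then $\delta>0$ small. Then
\begin{equation}\label{relation}
u+w=L(h)-t+b_0z+\sum_{i=1}^{n-1}b_ix_i
\end{equation}
with positive constants $b_0,\ldots,b_{n-1}$. Let $W'=W_1\cap\{u\geq0\}$, taken at $(h,t)=(h^0,L^0)$. Then $W'\to W_1$ as $\delta\to0$, and $P=W'^+=P(h^0,L^0)$.

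The set $S=\{x_i\geq0,\ v\geq0,\ z\geq0,\ u\leq0\}$ is a thin simplex, which at $(h^0,L^0)$ has $[p,q]$ as an edge. Thus $P$ arises from $Q$ by cutting off the vertex $p$ with a hyperplane through $q$. For $(h,t)$ near $(h^0,L^0)$, the simplex $S$ lies in a small neighborhood of $[p,q]$. Hence all facets of $Q(h)$ survive the cut, and $w\geq0$ is the only inequality of $Q(h)$ that can fail on $S$. Again, $(h,t)$ are linear coordinates for the support numbers.

By \eqref{relation}, the set $S\cap\{w<0\}$ is empty for $t\leq L(h)$. For $t>L(h)$ it is, up to a horizontal translation, a fixed simplex resting on the table, dilated by the factor $t-L(h)$. Therefore
\begin{equation}\label{VG}
\begin{aligned}
V(h,t)&=V(h)-c\,t^{n+1}+c'\,(t-L(h))_+^{n+1},\\
G(h,t)&=G(h)-d\,t^{n+2}+d'\,(t-L(h))_+^{n+2},
\end{aligned}
\end{equation}
with positive constants $c,c',d,d'$. The function $t-L(h)$ is constant in the direction $(h^0,L^0)$. So \eqref{area} gives
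\begin{equation}\label{AP}
\cA_P(P(h,t))=DV(h)\cdot h^0-(n+1)c\,L^0t^n .
\end{equation}

\emph{Step 2}: Let $W^+=P$ and let $g$ be small. By Lemma \ref{polyhedral}, a minimizer is a horizontal translate of $P(h,t)$, where $(h,t)\to(h^0,L^0)$ as $g\to0$. We claim that
\begin{equation}\label{claim}
t>L(h).
\end{equation}
Equality holds in \eqref{relax} for all polytopes of this family. The functions in \eqref{VG} and \eqref{AP} are $C^1$, and the differential of the volume does not vanish. Hence $(h,t)$ is a critical point of $\cA_P+gG-\lambda V$ for some $\lambda$.

Suppose $t\leq L(h)$. Then the terms containing $(t-L(h))_+$ have zero differential. Using Euler's identity $D^2V(h)h=nDV(h)$, the equations in $h$ become
\[
D^2V(h)\Big(\frac\lambda nh-h^0\Big)=g\,DG(h).
\]
By Lemma \ref{kernel}, $\frac\lambda nh-h^0=g\,\phi(h)$ modulo $\cT$, and thus
\[
\frac\lambda nL(h)-L^0=g\,L(\phi(h)).
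\]
The equation in $t$ is
\[
\frac\lambda n\,t-L^0=g\,c_*t^2,\qquad c_*=\frac{(n+2)d}{n(n+1)c}>0 .
\]
In particular, $\lambda>0$. Subtracting, we obtain
\[
\frac\lambda n\big(t-L(h)\big)=g\big(c_*t^2-L(\phi(h))\big).
\]
By \eqref{negative} and the continuity of $\phi$, the right-hand side is positive for small $g$. This contradiction proves \eqref{claim}.

\emph{Step 3}: Consider the affine function
\[
\varphi=u+w+x_1+\cdots+x_{n-1},
\]
and put $\xi=-D\varphi$, which does not depend on $(h,t)$. By \eqref{relation} and the simplicity of the vertex $q$ of $Q$, the differentials of the $n+1$ summands are linearly independent. Hence $\xi\neq0$, and the summands have exactly one common zero $q(h,t)$. It depends continuously on $(h,t)$, it satisfies $q(h^0,L^0)=q$, and its height is
\[
\frac{t-L(h)}{b_0}.
\]
At $(h^0,L^0)$ each summand defines a facet of $P$ other than the base, so it is non-negative on $W$. This proves (1). For a minimizer, \eqref{claim} shows that $q(h,t)$ lies above the table. The remaining inequalities are strict at $q$, so $q(h,t)\in P(h,t)$. It is the only zero of the non-negative function $\varphi$ on $P(h,t)$. This proves (2).
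\end{proof}

\section{Loss of convexity}

\begin{proof}[Proof of Theorem \ref{main}]
We identify a surface tension $\Phi$ with the body $W_\Phi-\sigma e$, and let $W_0$ correspond to $\Phi_0$. We may assume that $\cN$ is open and consists of admissible bodies. Choose $W\in\cN$ such that $P=W^+$ has the property in Proposition \ref{lift}. Fix any $g>0$ small enough for that proposition and for Lemma \ref{exist}. All minimizers below have volume $|P|$.

Let $o$ be an interior point of $W$ below the table. By Proposition \ref{lift}(1), the function $\ip\cdot\xi$ has a unique maximum point in
\[
o+(1-\tfrac1j)(W-o),\qquad j\geq2,
\]
and this point lies strictly below the table. We approximate this body by an elliptic body $W_j$; see \cite[Sec. 3.4]{Sch14}. If the approximation is close enough, the maximum point stays below the table. Thus we may arrange that
\[
W_j\to W,\qquad \zeta_j(\xi)<0\quad\text{for all }j,
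\]
where $\zeta_j$ is the function $\zeta$ of $W_j$.

Suppose $\cF_{W_j,g}$ has a convex minimizer $K_j$ for infinitely many $j$. By Lemma \ref{compact}, we may assume that $K_j$ converges to a minimizer $K$ of $\cF_{W,g}$, together with the base areas. By Proposition \ref{lift}(2), the base of $K$ has positive area, and so does the base of $K_j$ for large $j$. Lemma \ref{gauss} shows that $\ip\cdot\xi$ attains its maximum over $K_j$ on the table. The same then holds for $K$, contradicting Proposition \ref{lift}(2).

Hence for large $j$ the functional $\cF_{W_j,g}$ has no convex minimizer. Fix such a $j$ for which $W_j$ lies in $\cN$ and in the interior of the neighborhood given by Lemma \ref{exist}. By Lemmas \ref{exist} and \ref{compact}, there is an open neighborhood $\cU\subset\cN$ of $W_j$ such that, for all $W'\in\cU$, minimizers of $\cF_{W',g}$ exist and none of them is convex. In view of \eqref{scaling}, we can take $\cU_m=\cU$ for
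\[
m=g^{\frac{n+1}2}|P|.
\]
Since $g$ was any sufficiently small positive number, this proves the first assertion.

Finally, let $\Phi_0$ be even and $\sigma>0$. Then $W_0$ is symmetric about the point $o=-\sigma e$, which lies below the table. After a small perturbation we may assume that $W_0$ is strictly convex. Let $W'_k\to W_0$ be given by Proposition \ref{lift}. Let $C_k$ be the intersection of the supporting halfspaces of $W_k'$ at its boundary points with $z\geq-\sigma$, and put
\[
\widetilde W_k=C_k\cap(2o-C_k).
\]
The set $C_k$ contains $W'_k$ and agrees with it in $\{z\geq-\sigma\}$. Hence
\[
W'_k\cap(2o-W'_k)\subset\widetilde W_k\subset W'_k\cup(2o-W'_k),
\]
and $\widetilde W_k\to W_0$. By strict convexity, the set $2o-W_0^+=W_0\cap\{z\leq-2\sigma\}$ has uniformly positive distance from the supporting hyperplanes of $W_0$ at points with $z\geq-\sigma$. Thus $2o-(W_k')^+\subset C_k$ for large $k$, and so $\widetilde W_k^+=(W_k')^+$.

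We may therefore run the argument above with the symmetric body $W=\widetilde W_k$ and its center $o$. The elliptic approximations $W_j$ can be chosen symmetric about $o$, and then they correspond to even surface tensions.
\end{proof}

\end{document}
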